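\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\title{The hitting time for fractional triangle and clique decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that with high probability the random graph process has a fractional triangle decomposition as soon as each of its edges lies in a triangle, and at all later times. In particular, $\sqrt{3\log n/(2n)}$ is a sharp threshold for this property in $G(n,p)$. This proves two conjectures of Mahabaduge and Simkin. The best previous result, due to Tran, located the threshold up to a constant factor.

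We prove the same hitting time theorem for fractional $K_r^{(k)}$-decompositions of random hypergraphs, for all $r>k\ge2$, and for the random process inside any host whose minimum codegree is above the fractional decomposition threshold. The main tool is a deterministic criterion for fractional perfect matchings, which turns an $\ell_2$ estimate into the $\ell_1$ estimate required by linear programming duality.
\end{abstract}

\maketitle

\section{Introduction}

Partitioning the edges of a graph into triangles is among the oldest problems of design theory, going back to Kirkman's work on complete graphs \cite{Kirkman}. Its linear relaxation asks for a \emph{fractional triangle decomposition (FTD)}: an assignment of nonnegative weights to the triangles under which the triangles through any given edge have total weight one. The relaxation has no divisibility obstructions, so it makes sense to ask, as Yuster \cite{Yuster} did, for which $p$ the random graph $G(n,p)$ has an FTD with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$.

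An edge that lies in no triangle rules out an FTD, and the last such edges disappear at $p\sim\sqrt{3\log n/(2n)}$. In the other direction, Delcourt, Kelly, and Postle \cite{DKP} showed by refined absorption that $p\ge n^{-1/3+\eps}$ is enough. Mahabaduge and Simkin \cite{MS} lowered this to $n^{-4/11+\eps}$ by repeatedly shifting weight along small gadgets. They conjectured that $\sqrt{3\log n/(2n)}$ is a sharp threshold and, more strongly, that the corresponding hitting time statement holds \cite[Conjectures 1.2 and 7.1]{MS}. Joos and Smith \cite{JS} then reached $n^{-1/2+\eps}$ with a reweighting algorithm, and Tran \cite{Tran} used matrix scaling to reach $C\sqrt{\log n/n}$ for a large constant $C$. Both papers also treat cliques in random hypergraphs, and Tran's theorem applies to random subgraphs of dense hosts as well.

We prove both conjectures. Let $G_0\subseteq G_1\subseteq\dots\subseteq G_{\binom n2}$ be the random graph process, which adds the edges of $K_n$ one by one in a uniformly random order.

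\begin{theorem}\label{thm:triangle}
Let $\tau$ be the least $m>0$ such that every edge of $G_m$ lies in a triangle. W.h.p.\ $G_m$ has an FTD for every $m\ge\tau$. Moreover, if $n^2p\to\infty$ and
\[
np^2-\tfrac32\log n-\tfrac12\log\log n\to x\in[-\infty,\infty],
\]
then the probability that $G(n,p)$ has an FTD tends to $\exp\bigl(-\sqrt{3/8}\,e^{-x}\bigr)$.
\end{theorem}

The proof works in a more general setting. Let $F$ and $H$ be $k$-uniform hypergraphs (\emph{$k$-graphs}), where $k\ge2$. We identify hypergraphs with their edge sets. A \emph{fractional $F$-decomposition} of $H$ is defined like an FTD, with copies of $F$ in place of triangles. The \emph{random process on $H$} is the sequence $G_0\subseteq\dots\subseteq G_{|H|}$ obtained by adding the edges of $H$ in a uniformly random order, and $H_p$ is obtained by keeping each edge of $H$ independently with probability $p$.

\begin{definition}\label{def:good}
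Let $F$ have $q$ edges and $r>k$ vertices, none of them isolated. We call $F$ \emph{admissible} if $\frac{q-1}{r-k}>1$ and
\[
\frac{|F'|-1}{v(F')-k}<\frac{q-1}{r-k}\qquad\text{for all }F'\subseteq F\text{ with }2\le|F'|<q,
\]
where $v(F')$ is the number of vertices covered by $F'$.

For $R\ge1$, a nonempty $n$-vertex $k$-graph $H$ is an \emph{$R$-good host} for $F$ if it has a fractional $F$-decomposition $\phi$ such that all weights are at most $Rn^{k-r}$ and all eigenvalues of the $H\times H$ matrix $A(e,f)=\sum_{K\ni e,f}\phi(K)$ are at least $1/R$.
\end{definition}

Cycles are admissible. So is the complete $k$-graph $K_r^{(k)}$ for every $r>k$, because $\bigl(\binom sk-1\bigr)/(s-k)$ equals $k$ at $s=k+1$ and strictly increases with $s$. The two conditions on the host are the ones introduced by Tran \cite{Tran}.

\begin{theorem}\label{thm:main}
Fix an admissible $F$ and $R\ge1$, and let $H$ be an $n$-vertex $R$-good host for $F$. In the random process on $H$, let $\tau$ be the least $m>0$ such that every edge of $G_m$ lies in a copy of $F$ in $G_m$. W.h.p.\ $G_m$ has a fractional $F$-decomposition for every $m\ge\tau$.

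Moreover, if $p|H|\to\infty$ then $H_p$ has a fractional $F$-decomposition with probability $\exp(-\lambda(p))+o(1)$, where
\[
\lambda(p)\coloneqq p\sum_{e\in H}\exp(-D_ep^{q-1})
\]
and $D_e$ is the number of copies of $F$ in $H$ that contain $e$.
\end{theorem}

The \emph{minimum codegree} of a $k$-graph is the least number of edges containing a set of $k-1$ vertices. Let $\delta^*_{k,r}$ be the infimum of those $x$ such that, for large $n$, every $n$-vertex $k$-graph with minimum codegree at least $xn$ has a fractional $K_r^{(k)}$-decomposition. Delcourt and Postle \cite{DP} showed that $\delta^*_{2,3}=3/4$.

\begin{corollary}\label{cor:hosts}
The conclusions of Theorem~\ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item\label{itm:complete} $F$ is admissible and $H=K_n^{(k)}$.
\item\label{itm:dense} $F=K_r^{(k)}$ and $H$ has minimum codegree at least $(\delta^*_{k,r}+\eps)n$, with $\eps>0$ fixed.
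\end{enumerate}
In particular, writing $q=\binom rk$, the sharp threshold for the binomial random $k$-graph to be nonempty and have a fractional $K_r^{(k)}$-decomposition is
\[
\left((r-k)!\Bigl(k-\frac{r-k}{q-1}\Bigr)\frac{\log n}{n^{r-k}}\right)^{1/(q-1)}.
\]
\end{corollary}

The arguments in \cite{MS,JS,Tran} correct a weighting that is already nearly right on every edge. At the hitting time the uniform weighting is far from this, since some edges lie in a single triangle while most lie in about $\frac32\log n$. We cover the irregular edges integrally and treat the rest by linear programming duality. The dual problem calls for an $\ell_1$ inequality, which we derive from an $\ell_2$ estimate by interpolating to an exponent just above $1$ and then applying the Mazur map.

Several ingredients are borrowed. Treating the low-degree elements first is standard in hitting time proofs; see, e.g., \cite{BT}. Moving a spectral inequality between $\ell_t$ spaces with the Mazur map is the idea behind Matou\v sek's extrapolation \cite{Matousek}, and de Laat and de la Salle \cite{LS} combine it with interpolation of a small $\ell_2$ norm. Splitting a matrix into local pieces is Garland's method \cite{Garland}, which Kahle \cite{Kahle} applied to the cohomology of the clique complex of $G(n,p)$ at the same threshold. Other sources are named where they are used. The only result we need from \cite{MS,JS,Tran} is Tran's theorem that dense hosts are good, and it is used only for Corollary~\ref{cor:hosts}\ref{itm:dense}.

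Section~\ref{sec:notation} fixes notation and Section~\ref{sec:overview} outlines the argument. Section~\ref{sec:concentration} states the probabilistic tools, which Section~\ref{sec:properties} uses to establish typical properties of $H_p$. Section~\ref{sec:proof} derives the results above from these properties, and Section~\ref{sec:conclusion} mentions some open problems.

\section{Notation}\label{sec:notation}

\subsection{Hypergraphs}
From now on $F$ is admissible, $H$ is an $R$-good host on $n$ vertices, $\phi$ and $A$ are as in Definition~\ref{def:good}, and $n$ is large. Note that $q\ge3$. Also, every vertex of $F$ lies in at least two edges: otherwise deleting one edge would leave a subgraph with ratio at least $\frac{q-2}{r-k-1}>\frac{q-1}{r-k}$.

A \emph{copy} means a copy of $F$ in $H$, viewed as a set $K$ of $q$ edges; its vertex set is $V(K)$. Let $G\subseteq H$. An \emph{extension} of $e\in H$ in $G$ is a copy $K\ni e$ with $K\setminus\{e\}\subseteq G$. An edge of $G$ is \emph{uncovered} if it has no extension in $G$. Edges $e,f$ are \emph{near} in $G$ if $G$ contains copies $K\ni e$ and $L\ni f$ with $K\cap L\ne\emptyset$ (possibly $K=L$). For a vertex set $U$, let $G_U$ be the set of edges of $G$ containing $U$.

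Implicit constants may depend on $F$, $R$, and any parameter declared to be fixed or bounded, but not on $n$, $p$, or $H$. The constants $c,C_0,C_1,C_2$ depend only on $F$ and $R$.

\subsection{Matrices}
For a vector $y$ and an index set $S$ let $y(S)=\sum_{i\in S}y_i$, and let $\one_S$ be the indicator vector of $S$. For a matrix $M$ let $M(S_1,S_2)=\one_{S_1}^\top M\one_{S_2}$. We write $\norm M_t$ for the $\ell_t\to\ell_t$ operator norm and $\norm M=\norm M_2$. Thus $\norm M_1$ and $\norm M_\infty$ are the largest absolute column and row sums. We use two cases of the Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL}: for $1\le t\le2$,
\begin{equation}\label{eq:RT}
\norm M_t\le\norm M_1^{1/t}\norm M_\infty^{1-1/t}
\qquad\text{and}\qquad
\norm M_t\le\norm M_1^{2/t-1}\norm M^{2-2/t}.
\end{equation}

\section{Proof overview}\label{sec:overview}

A fractional $F$-decomposition of $G=H_p$ is a fractional perfect matching in the $q$-uniform hypergraph whose vertices are the edges of $G$ and whose hyperedges are the copies in $G$. To even out the host, we declare each copy \emph{active} with probability proportional to its weight under $\phi$. Every edge then expects the same number $d$ of active extensions, and $d=\Theta(\log n)$ near the hitting time.

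\subsection*{Step 1: A criterion for fractional perfect matchings}
Consider a $q$-uniform hypergraph with degrees close to $d$ and adjacency matrix $B$. By Farkas' lemma it has a fractional perfect matching provided that
\[
\sum_K|y(K)|=\Omega(d\norm y_1)\qquad\text{for all vectors }y,
\]
where $K$ ranges over the hyperedges. Suppose that some symmetric matrix $Q$ with bounded absolute row sums makes $Q(I+B/d)-I$ small on $\ell_2$. This error is bounded on $\ell_1$, so it is small on $\ell_t$ for any fixed $t\in(1,2]$. We obtain the $\ell_t$ version of the displayed inequality, \emph{with a constant that does not depend on $t$}. For $t$ close to $1$, the Mazur map $y_i\mapsto\sgn(y_i)|y_i|^{1/t}$ nearly commutes with sums of $q$ terms, and the $\ell_1$ version follows.

\subsection*{Step 2: Covering the irregular edges}
Every edge is near only boundedly many edges whose degree is far from $d$, and edges with very few extensions are never near each other. We can therefore cover all irregular edges greedily by disjoint copies of weight one. Each remaining edge loses only $O(1)$ copies.

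\subsection*{Step 3: Finding an approximate inverse}
We show that $B/d$ is close in operator norm to a rescaled submatrix of $A-I$, and we build $Q$ from the corresponding submatrix of $A^{-1}-I$. The first estimate is the more delicate one, since general matrix concentration inequalities give an error of order $\sqrt{\log n/d}$, which is not small at the threshold. Instead, we show that a violation would survive in a sparse random sample, where a union bound rules it out. The deletions of Step 2 change $B/d$ by only $O(d^{-1/2})$ in norm, so the criterion applies to what remains.

\section{Measure concentration}\label{sec:concentration}

We use the Chernoff bound in the following form: if $X$ is a sum of independent $[0,1]$-valued random variables and $t>0$, then $\Pr[X\ge\E X+t]\le\exp(-t^2/(2\E X+t))$.

For the next two results, let the elements of a finite set be present independently, possibly with different probabilities. Let $(J_\alpha)$ be an indexed family of nonempty subsets, and let $X$ count the indices $\alpha$ for which all of $J_\alpha$ is present. Put $\psi(x)=(1+x)\log(1+x)-x$, with $\psi(-1)=1$. Then $\psi(x)\ge x^2/3$ for $|x|\le1$, and $\psi(x)\ge\frac x2\log(1+x)$ for $x\ge0$.

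\begin{theorem}[Janson's inequality {\cite[Theorem 2.14]{JLR}}]\label{thm:janson}
Let $\mu=\E X$, and let $\Lambda$ be the sum of $\Pr[J_\alpha\cup J_\beta\text{ is present}]$ over all ordered pairs with $J_\alpha\cap J_\beta\neq\emptyset$, including $\alpha=\beta$. For $0\le t\le\mu$,
\[
\Pr[X\le\mu-t]\le\exp\bigl(-\psi(-t/\mu)\mu^2/\Lambda\bigr)\le\exp\bigl(-t^2/(2\Lambda)\bigr).
\]
\end{theorem}

The following upper tail bound is also due to Janson; see \cite[Lemma 2.46]{JLR}.

\begin{lemma}\label{lem:disjoint}
Let $X'$ be the largest number of pairwise disjoint present sets $J_\alpha$. If $\mu,t>0$ and $\mu\ge\E X$, then $\Pr[X'\ge\mu+t]\le\exp(-\mu\psi(t/\mu))\le(1+t/\mu)^{-t/2}$.
\end{lemma}

\begin{proof}
Independence gives $\E\binom{X'}i\le\mu^i/i!$ for all $i$, so $\E(1+t/\mu)^{X'}\le\exp(t)$. Now apply Markov's inequality.
\end{proof}

To pass from estimates on pairs of sets to operator norms we use a weak form of the Bilu--Linial converse to the expander mixing lemma \cite{BiluLinial}.

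\begin{lemma}\label{lem:mixing}
Let $C,\gamma>0$. If $M$ is symmetric, $\norm M_1\le C$, and $|M(S_1,S_2)|\le\gamma(|S_1|+|S_2|)$ for all $S_1,S_2$, then $\norm M\le4\sqrt{C\gamma}$.
\end{lemma}

\begin{proof}
Given a vector $x$ and $t\ge0$, let $\chi_t$ have entry $\sgn(x_i)$ where $|x_i|>t$ and $0$ elsewhere, and let $m(t)$ be the size of its support. Then $x=\int_0^\infty\chi_t\,dt$ and $\norm x_2^2=\int_0^\infty2t\,m(t)\,dt$. For $s\le t$ we have $|\chi_s^\top M\chi_t|\le Cm(t)$ and, splitting both vectors by sign, $|\chi_s^\top M\chi_t|\le4\gamma m(s)$. Use the first bound when $s\le\theta t$ and the second otherwise. This gives
\[
|x^\top Mx|\le2\int_0^\infty\theta t\,Cm(t)\,dt+2\int_0^\infty\frac s\theta\,4\gamma m(s)\,ds=\Bigl(C\theta+\frac{4\gamma}\theta\Bigr)\norm x_2^2.
\]
Take $\theta=2\sqrt{\gamma/C}$.
\end{proof}

\section{Combinatorial properties of $H_p$}\label{sec:properties}

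Give the edges of $H$ independent uniform arrival times $\omega_e\in[0,1]$ and let $H_p=\{e:\omega_e\le p\}$. As $p$ grows, $H_p$ runs through the random process on $H$. Independently of this and of each other, declare the copies $K$ \emph{active} with probability $n^{r-k}\phi(K)/R$.

We write $G=H_p$. For $e\in H$ let $X_e$ be the number of extensions of $e$ in $G$, and $X_e^*$ the number of active ones. Their means are
\[
d_e=d_e(p)\coloneqq D_ep^{q-1}\qquad\text{and}\qquad d=d(p)\coloneqq n^{r-k}p^{q-1}/R,
\]
and $d\le d_e=O(d)$. Two edges $e,f$ lie in $O(n^{r-|e\cup f|})$ copies, so for some $C_1\ge1$,
\begin{equation}\label{eq:A}
0\le A(e,f)\le C_1n^{-|e\setminus f|}.
\end{equation}
Since $A$ has unit diagonal and row sums $q$, it follows that $|H|=\Omega(n)$.

By admissibility there is $c>0$ such that whenever $d\ge1$ we have $np\ge n^{2c}$, and $n^{v(F')-k}p^{|F'|-1}\ge n^{2c}$ for all $F'\subseteq F$ with $2\le|F'|<q$. A given edge set $F'$ lies in $O(n^{r-v(F')})$ copies. Hence, if $d\ge1$ and $J\subseteq H$ has bounded size, grouping the copies $K$ by $K\cap J$ gives
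\begin{equation}\label{eq:overlap}
\sum_{K:\,2\le|K\cap J|<q}p^{|K\setminus J|}=O(dn^{-2c})
\qquad\text{and}\qquad
\sum_{K:\,K\cap J\ne\emptyset}p^{|K\setminus J|}=O(d).
\end{equation}

In the range $d\ge1$ the function $\lambda$ is decreasing, and $n^{c}\exp(-O(d))\le\lambda(p)\le n^k\exp(-d)$. We may thus define $p_0<p_1$ in this range by
\[
\lambda(p_0)=\log\log n\qquad\text{and}\qquad d(p_1)=\log^2n,
\]
and then $d_0\coloneqq d(p_0)=\Theta(\log n)$. We say that a property of $G$ and the active copies holds \emph{with very high probability (w.v.h.p.)} if it fails with probability $O(n^{-4k})$, uniformly in $p\in[p_0,1]$.

Throughout this section $\eta\in(0,1)$ is fixed. An edge $e\in G$ is \emph{bad} if $|X_e^*-d|>\eta d$.

\subsection{Degrees and codegrees}

\begin{claim}\label{clm:codegree}
For every fixed $b$ there is a constant $C$ such that if $d\ge1$, then with probability $1-O(n^{-b})$, for all $e\in H$ and $v\notin e$, at most $C+dn^{-c}$ extensions of $e$ contain $v$.
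\end{claim}

\begin{proof}
Fix $e,v$ and a constant $m$. Count sequences $K_1,\dots,K_m$ of extensions of $e$ through $v$ in which no $K_i$ is contained in $J_i=\{e\}\cup K_1\cup\dots\cup K_{i-1}$. Given $J_i$, the sum of $p^{|K_i\setminus J_i|}$ over the possible copies $K_i$ is $O(dn^{-2c})$: those with $K_i\cap J_i=\{e\}$ contribute $O(d/n)$, and \eqref{eq:overlap} covers the rest. So the expected number of sequences is $O((dn^{-2c})^m)$. Each $J_i$ contains at most $C=2^{qm}$ copies, so more than $C+dn^{-c}$ extensions would yield at least $(dn^{-c})^m$ sequences. By Markov's inequality this has probability $O(n^{-cm})$. Take $m$ large and sum over $e$ and $v$.
\end{proof}

Let $\Delta=C+dn^{-c}$, with $C$ the constant for $b=4k$. Then $\Delta=O(d/\log n)$ for $p\ge p_0$, $\Delta=O(d/\log^2n)$ for $p\ge p_1$, and $\Delta=O(1)$ for $p\le p_1$.

\begin{claim}\label{clm:degrees}
There is $C_0\ge1$ such that w.v.h.p.\ the following hold.
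\begin{enumerate}[label=\textup{\textbf{G\arabic*}}]
\item\label{G:codeg} For all $e\in H$ and $v\notin e$, at most $\Delta$ extensions of $e$ contain $v$. In particular, two distinct edges lie together in at most $\Delta$ copies in $G$.
\item\label{G:star} $|G_U|\le2n^{k-|U|}p$ for every vertex set $U$ with $|U|<k$.
\item\label{G:max} $X_e^*\le C_0d$ for every $e\in H$.
\item\label{G:regular} If $p\ge p_1$ then there are no bad edges.
\end{enumerate}
\end{claim}

\begin{proof}
Claim~\ref{clm:codegree} gives \ref{G:codeg} and the Chernoff bound gives \ref{G:star}.

Let $x>0$ and $m=\lfloor xd/(2q\Delta)\rfloor$. Under \ref{G:codeg}, an extension of $e$ shares an edge other than $e$ with at most $q\Delta$ extensions of $e$. If also $X_e^*\ge(1+x)d$, then there are at least $((1+x/2)d)^m$ sequences of $m$ active extensions that pairwise share only $e$. The expected number of such sequences is at most $d^m$, so this has probability at most $(1+x/2)^{-m}$. A large constant $x$ gives \ref{G:max}, and $x=\eta$ gives the upper bound in \ref{G:regular}.

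For the lower bound apply Theorem~\ref{thm:janson} to $X_e^*$. Here and below, the set associated with an active copy includes an element recording its activation. By \eqref{eq:overlap} we have $\Lambda\le d(1+O(dn^{-2c}))$, so $\Pr[X_e^*\le(1-\eta)d]\le\exp(-\Omega(\log^2n))$ for $p\ge p_1$.
\end{proof}

\subsection{Irregular and uncovered edges}

Near the threshold we need the joint behavior of several extension counts. Let $W$ be a vertex set of bounded size and let $e_1,\dots,e_h\in H$ be distinct subsets of $W$. A copy $K$ is \emph{clean} if $e_i\in K$ and $V(K)\cap W=e_i$ for some (necessarily unique) $i$, and then we write $K^-=K\setminus\{e_i\}$. Let $Y$ be the number of clean copies with $K^-\subseteq G$, and $Y^*$ the number of these that are active. No edge of $K^-$ lies inside $W$, so $Y$ and $Y^*$ are independent of the arrival times of the edges inside $W$. In the next proof, the upper tail is handled by passing to a disjoint family, as in Spencer's work on extension counts \cite{Spencer}.

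\begin{claim}\label{clm:joint}
Suppose that $1\le d\le\log^2n$.
\begin{enumerate}
\item\label{itm:zero} $\Pr[Y=0]\le(1+o(1))\exp(-\sum_id_{e_i})$.
\item\label{itm:few} If $p=p_0$ then $\Pr[Y\le2\sqrt{\log n}]\le n^{o(1)}\exp(-\sum_id_{e_i})$.
\item\label{itm:dev} If $p\ge p_0$ and $b$ is fixed then $\Pr[|Y^*-hd|\ge\eta hd/2]\le2\exp(-\eta^2hd/20)+O(n^{-b})$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\E Y=\sum_id_{e_i}-O(d/n)$ and $\E Y^*=hd-O(d/n)$. Say that distinct clean copies $K,L$ \emph{overlap} if $K^-\cap L^-\ne\emptyset$. As $F$ has minimum degree at least two, $K^-$ determines $V(K)$ and hence $K$. Thus $K^-\ne L^-$, and $2\le|L\cap J|<q$ for $J=K^-\cup\{e_1,\dots,e_h\}$. By \eqref{eq:overlap}, the expected number of overlapping pairs with $K^-\cup L^-\subseteq G$ is $O(d^2n^{-2c})=O(n^{-c})$. So for both $Y$ and $Y^*$, Theorem~\ref{thm:janson} applies with $\mu^2/\Lambda\ge\mu-o(1)$. This gives \ref{itm:zero}, \ref{itm:few}, and the lower tail in \ref{itm:dev}.

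For the upper tail, take a maximal collection of overlapping pairs whose unions $K^-\cup L^-$ are disjoint subsets of $G$. For fixed $m$, it has $m$ or more members with probability $O(n^{-cm})$. So with probability $1-O(n^{-b})$ these unions contain $O(1)$ edges in total. Each of these edges has a vertex outside $W$. By Claim~\ref{clm:codegree}, with probability $1-O(n^{-b})$ each of them lies in $O(1)$ of the copies counted by $Y$. After these copies are discarded, maximality shows that no overlapping pair remains. We are left with $Y^*-O(1)$ active clean copies whose sets $K^-$ are disjoint subsets of $G$, and Lemma~\ref{lem:disjoint} with $\mu=hd$ completes the proof.
\end{proof}

\begin{claim}\label{clm:sparse}
There is a constant $h=h(F,R,\eta)$ such that w.v.h.p.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}},start=5]
\item\label{G:sparse} if $p\le p_1$ then every edge of $G$ is near at most $2h$ bad edges.
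\end{enumerate}
\end{claim}

\begin{proof}
Suppose that \ref{G:codeg} holds and $e$ is near more than $2h$ bad edges. Among these choose $e_1,\dots,e_h$ for which the differences $X^*_{e_i}-d$ have the same sign. Choose intersecting copies $K_i\ni e$ and $L_i\ni e_i$ in $G$. Let $J$ be the union of these $2h$ copies and $W$ its vertex set. By \ref{G:codeg}, $Y^*$ is within $h|W|\Delta=O(1)$ of $\sum_iX^*_{e_i}$, so $|Y^*-hd|\ge\eta hd/2$.

For a given choice of $e$ and of all $K_i,L_i,e_i$, this last event is independent of the event $J\subseteq G$. By \eqref{eq:overlap}, the sum of $p^{|J|}$ over all choices is $O(n^kd^{2h})=n^{k+o(1)}$. As $d\ge d_0=\Omega(\log n)$, Claim~\ref{clm:joint}\ref{itm:dev} with $b=6k$ and large $h$ finishes the proof.
\end{proof}

Call $e\in H$ \emph{poor} if it has at most $\sqrt{\log n}$ extensions in $H_{p_0}$. This notion does not depend on $p$.

\begin{claim}\label{clm:poor}
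W.h.p.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}},start=6]
\item\label{G:poor} no two distinct poor edges are near in $H_{p_1}$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $e\ne f$, let $K\ni e$ and $L\ni f$ be intersecting copies, and let $W=V(K)\cup V(L)$. By Claim~\ref{clm:joint}\ref{itm:few}, the probability that $K\cup L\subseteq H_{p_1}$ and both $e$ and $f$ are poor is at most $p_1^{|K\cup L|}n^{o(1)}\exp(-d_e(p_0)-d_0)$. For a given $e$, the sum of $p_1^{|K\cup L|}$ over $K,L,f$ is $O(p_1\log^4n)=p_0n^{o(1)}$ by \eqref{eq:overlap}. The total is at most $n^{o(1)}\lambda(p_0)\exp(-d_0)=o(1)$.
\end{proof}

The next claim locates $\tau$ and shows that uncovered edges do not reappear.

\begin{claim}\label{clm:uncovered}
The following hold.
\begin{enumerate}
\item\label{itm:early} W.h.p.\ every nonempty $H_p$ with $p\le p_0$ has an uncovered edge.
\item\label{itm:late} W.h.p.\ no edge $e$ with $\omega_e>p_0$ is uncovered in $H_{\omega_e}$.
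\item\label{itm:poisson} If $p|H|\to\infty$ then $H_p$ has no uncovered edge with probability $\exp(-\lambda(p))+o(1)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $p'\le p$ with $1\le d(p)\le\log^2n$, and let $\nu(p',p)$ count the edges of $H_{p'}$ that are uncovered in $H_p$. If $J\subseteq H$ has bounded size and contains no copy, then
\begin{equation}\label{eq:moments}
\Pr[\text{all edges of $J$ are counted by }\nu(p',p)]=(1+o(1))\prod_{e\in J}p'\exp(-d_e(p)).
\end{equation}
The upper bound follows from Claim~\ref{clm:joint}\ref{itm:zero}. For the lower bound, condition on $J\subseteq H_{p'}$. By Harris' inequality (decreasing events are positively correlated), no copy meeting $J$ lies in $H_p$ with probability at least $\prod_{K\cap J\ne\emptyset}(1-p^{|K\setminus J|})$. By \eqref{eq:overlap} and $pd=o(1)$, this is at least $\exp(-\sum_{e\in J}d_e-o(1))$. Using \eqref{eq:moments} with $|J|\le2$ and Chebyshev's inequality, we see that
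\begin{equation}\label{eq:second}
\text{if }(p'/p)\lambda(p)\to\infty\text{ then w.h.p.\ }\nu(p',p)>0.
\end{equation}

For \ref{itm:early} put $a_1=p_0/\log n$ and $a_2=p_0/2$. W.h.p.\ the first edge arrives before time $a_1$. Given this edge and its arrival time, the other edges lie in $H_{a_1}$ independently with probability at most $a_1$, so it has an extension in $H_{a_1}$ with probability $O(d(a_1))=o(1)$. This handles $p\le a_1$. Next,
\[
\frac{a_1}{a_2}\lambda(a_2)\ge\frac{\exp(d_0/2)}{\log n}\lambda(p_0)\to\infty\qquad\text{and}\qquad\frac{a_2}{p_0}\lambda(p_0)\to\infty.
\]
By \eqref{eq:second}, w.h.p.\ some edge is uncovered throughout $[a_1,a_2]$ and some edge is uncovered throughout $[a_2,p_0]$.

For \ref{itm:late}, Claim~\ref{clm:joint}\ref{itm:zero} gives $\Pr[X_e=0]\le2\exp(-d_e(p_0)p/p_0)$ for $p_0\le p\le p_1$. Together with monotonicity it also gives $\Pr[X_e=0]\le2\exp(-\log^2n)$ for $p\ge p_1$. The extensions of $e$ do not depend on $\omega_e$, so the expected number of edges violating \ref{itm:late} is at most
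\[
2\sum_{e\in H}\int_{p_0}^\infty\exp(-d_e(p_0)x/p_0)\,dx+2n^k\exp(-\log^2n)\le\frac{2\lambda(p_0)}{d_0}+o(1)=o(1).
\]

For \ref{itm:poisson} we may pass to subsequences. If $p\le p_0$ then $\lambda(p)\ge\min\{\Omega(p|H|),\lambda(p_0)\}\to\infty$, and \ref{itm:early} applies. If $p\ge p_1$ then both $\lambda(p)$ and the expected number of uncovered edges tend to $0$. Let $p_0<p<p_1$. If $\lambda(p)\to\infty$ we use \eqref{eq:second}, so assume that $\lambda(p)$ has a finite limit. For fixed $i$, expand $\lambda(p)^i$ as a sum over $i$-tuples of edges. Tuples with a repeated edge contribute $O(p)=o(1)$, and tuples containing a copy contribute $O(d\exp(-d))=o(1)$. By \eqref{eq:moments}, the $i$th factorial moment of $\nu(p,p)$ is therefore $\lambda(p)^i+o(1)$. Hence $\nu(p,p)$ is asymptotically Poisson with mean $\lambda(p)$.
\end{proof}

\subsection{The adjacency matrix}

Let $B$ be the $G\times G$ matrix with zero diagonal in which $B(e,f)$, for $e\neq f$, counts the active copies in $G$ containing $e$ and $f$. For an $H\times H$ matrix $M$, let $\widehat M$ be the $G\times G$ submatrix of $M/p$. Put $T=A-I$, which has zero diagonal.

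\begin{claim}\label{clm:adjacency}
For every fixed $\zeta>0$, w.v.h.p.\ $\norm{B/d-\widehat T}\le\zeta$.
\end{claim}

\begin{proof}
Let $U$ be a (possibly empty) vertex set with $|U|<k$, and put $N=n^{k-|U|}p\ge n^{2c}$. A \emph{bridge} from $e$ to $f$ is a triple $(e,f,K)$, where $K$ is a copy, $e,f\in K$, and $e\cap f=U$. Its \emph{ends} are $e,f$ and its \emph{interior} is the nonempty set $K\setminus\{e,f\}$. It is \emph{open} if $K$ is active and the interior lies in $G$.

For $e,f\in H_U$ let $B_U(e,f)$ be the number of open bridges from $e$ to $f$. Let $T_U(e,f)$ be $A(e,f)/p$ if $e\cap f=U$, and $0$ otherwise. Then
\[
\E B_U(e,f)=d\,T_U(e,f)\qquad\text{and}\qquad0\le T_U(e,f)\le C_1/N.
\]
Let $E_U$ be the $G_U\times G_U$ submatrix of $B_U/d-T_U$. After padding with zeros, $B/d-\widehat T=\sum_UE_U$.

Fix a small $\gamma\in(0,1)$. We will show that, outside an event of probability $O(n^{-5k})$, properties \ref{G:codeg}--\ref{G:max} imply
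\begin{align}
E_U(G_U,G_U)&\ge-\gamma N,\label{eq:total}\\
E_U(S_1,S_2)&\le\gamma(|S_1|+|S_2|)\qquad\text{for all }S_1,S_2\subseteq G_U.\label{eq:upper}
\end{align}
Let us first see why this is enough. By \eqref{eq:total}, \eqref{eq:upper}, and \ref{G:star},
\[
E_U(S_1,S_2)=E_U(G_U,G_U)-E_U(G_U\setminus S_1,G_U)-E_U(S_1,G_U\setminus S_2)\ge-9\gamma N.
\]
Also $E_U(S_1,S_2)\ge-C_1|S_1||S_2|/N$. Taking the geometric mean of these bounds and using \eqref{eq:upper} again, we get $|E_U(S_1,S_2)|\le2\sqrt{C_1\gamma}\,(|S_1|+|S_2|)$. By \ref{G:star} and \ref{G:max}, $\norm{E_U}_1\le qC_0+2C_1$. So for small $\gamma$, Lemma~\ref{lem:mixing} gives $\norm{E_U}\le2^{-k}\zeta$, and w.v.h.p.\ this holds for all $U$. Each edge lies in fewer than $2^k$ of the sets $G_U$, so for every $x\in\R^G$,
\[
|x^\top(B/d-\widehat T)x|\le2^{-k}\zeta\sum_U\sum_{e\in G_U}x_e^2\le\zeta\norm x_2^2.
\]

\smallskip\noindent\emph{Proof of \eqref{eq:total}.}
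Put $m=p^2T_U(H_U,H_U)\le C_1N$. The count $B_U(G_U,G_U)$ has mean $dm$, and \eqref{eq:overlap} shows that it has $\Lambda=O(d^2N)$. By Theorem~\ref{thm:janson}, it is at least $d(m-\gamma N/2)$ except with probability $\exp(-\Omega(N))$. With the same error probability, the Chernoff bound gives
\[
T_U(\{e\},G_U)\le pT_U(\{e\},H_U)+\gamma/8\ \text{ for all }e\in H_U,\qquad\sum_{e\in G_U}pT_U(\{e\},H_U)\le m+\gamma N/4.
\]
With \ref{G:star} these yield $T_U(G_U,G_U)\le m+\gamma N/2$, and \eqref{eq:total} follows.

\smallskip\noindent\emph{Proof of \eqref{eq:upper}.}
Let $\ell$ be a constant that is large in terms of $F,R,\gamma$, and let $u_0=3N/\ell^2$. \emph{Mark} each bridge independently with probability $\ell^3/d$. A \emph{witness} consists of sets $S_1,S_2\subseteq G_U$ whose union $S$ has size $u\in[1,u_0]$, together with at least
\[
\ell^3T_U(S_1,S_2)+\gamma\ell u/2
\]
marked open bridges from $S_1$ to $S_2$ whose interiors are disjoint from each other and from $S$. We show that witnesses are unlikely, and then that a violation of \eqref{eq:upper} produces one with probability $\Omega(n^{-r})$.

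Fix $S_1,S_2\subseteq H_U$ with union $S$ of size $u\in[1,u_0]$, and put $w=u_0/u\ge1$. Consider the bridges from $S_1$ to $S_2$ whose interiors avoid $S$. Their being marked and open is independent of the event $S\subseteq G$. The interior of such a bridge is $K\setminus S$, so bridges with disjoint interiors use different copies. The expected number that are marked and open is at most $\mu=\ell^3T_U(S_1,S_2)\le C_1\ell^3u^2/N$, and we may assume $\mu>0$. With $t=\gamma\ell u/2$ and $\alpha=\gamma/(6C_1)<1$ we have $1+t/\mu\ge1+\alpha w\ge(1+w)^\alpha$. By Lemma~\ref{lem:disjoint}, the pair $S_1,S_2$ belongs to a witness with probability at most $p^u(1+w)^{-\alpha\gamma\ell u/4}$.

For a given $u$, the number of pairs is at most $3^u\binom{n^{k-|U|}}u\le(3\ell^2w/p)^u$. For large $\ell$ we have $3\ell^2w(1+w)^{-\alpha\gamma\ell/4}\le(1+w)^{-\sqrt\ell}$ for all $w\ge1$. Since $(1+u_0/u)^u\ge u_0=\Omega(n^{2c})$, we conclude that
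\begin{equation}\label{eq:witness}
\Pr[\text{a witness exists}]\le\sum_{1\le u\le u_0}(1+u_0/u)^{-u\sqrt\ell}\le u_0^{1-\sqrt\ell}=O(n^{-5k-r}).
\end{equation}

Now fix an outcome of $G$ and the active copies in which \ref{G:codeg}--\ref{G:max} hold and some $S_1,S_2$ violate \eqref{eq:upper}. Put $s=|S_1|+|S_2|\ge1$. Let $\Gamma$ contain each edge of $G_U$ independently with probability $\ell^{-2}$, and let $S_i'=S_i\cap\Gamma$. An open bridge from $S_1$ to $S_2$ \emph{survives} if it is marked and both ends lie in $\Gamma$; this has probability $1/(\ell d)$. A surviving bridge is \emph{spoiled} if its interior meets $\Gamma$ or the interior of another surviving bridge.

Condition on the survival of $(e,f,K)$. By \ref{G:max}, its interior meets those of at most $q^3C_0d$ other open bridges from $S_1$ to $S_2$. By \ref{G:codeg}, at most $2q^3\Delta$ of these have an end in $\{e,f\}$. As $\Delta=o(d)$, the bridge is spoiled with probability at most
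\[
\frac q{\ell^2}+q^3C_0d\cdot\frac1{\ell d}+2q^3\Delta\cdot\frac{\ell^3}d\le\frac{2q^3C_0}\ell.
\]
Let $\rho$ be the number of unspoiled surviving bridges. Since $d(T_U(S_1,S_2)+\gamma s)\le B_U(S_1,S_2)\le qC_0ds$, for large $\ell$ we get $\E\rho\ge\ell^{-1}(T_U(S_1,S_2)+3\gamma s/4)$. On the other hand, $T_U$ has zero diagonal, so
\[
\rho'\coloneqq\ell^3T_U(S_1',S_2')+\gamma\ell|S_1'\cup S_2'|/2\qquad\text{satisfies}\qquad\E\rho'\le\ell^{-1}(T_U(S_1,S_2)+\gamma s/2).
\]
Thus $\E[\rho-\rho']\ge\gamma/(4\ell)$. We always have $\rho-\rho'\le\rho=O(n^r)$, so $\rho>\rho'$ with probability $\Omega(n^{-r})$. By \ref{G:star} and the Chernoff bound, $|\Gamma|\le u_0$ except with probability $\exp(-\Omega(N))$. When both events occur, $S_1',S_2'$ and the unspoiled surviving bridges form a witness. Comparing with \eqref{eq:witness}, the probability that \ref{G:codeg}--\ref{G:max} hold and \eqref{eq:upper} fails is $O(n^{-5k})$.
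\end{proof}

\subsection{An approximate inverse}

We first show that $A^{-1}$ inherits the decay \eqref{eq:A}. This is deterministic, and the proof adapts the conjugation argument of Combes and Thomas \cite{CT}.

\begin{claim}\label{clm:decay}
For all $e,f\in H$ we have $|A^{-1}(f,e)|=O(n^{-|e\setminus f|})$.
\end{claim}

\begin{proof}
Let $W=e\cup f$, and partition the edges $g\in H$ according to $g\cap W$. Consider the block of $A$ with rows $g\cap W=S$ and columns $g'\cap W=S'$. For a given row $g$, the set $g'\setminus g$ must contain $S'\setminus S$, so there are $O(n^{i-|S'\setminus S|})$ columns with $|g'\setminus g|=i$. By \eqref{eq:A} the block has row sums $O(n^{-|S'\setminus S|})$, and likewise column sums $O(n^{-|S\setminus S'|})$. By \eqref{eq:RT} its norm is $O(n^{-|S\triangle S'|/2})$.

Let $\theta\in(0,1)$ be a constant and let $D$ be the diagonal matrix with $D(g,g)=(\theta n)^{|(g\cap W)\triangle e|/2}$. The diagonal blocks of $DAD^{-1}-A$ vanish. For $S\neq S'$, its $(S,S')$ block is that of $A$ times a scalar of absolute value at most $(\theta n)^{|S\triangle S'|/2}$. Hence $\norm{DAD^{-1}-A}\le C\sqrt\theta$ for some $C=C(F,R)$, and we choose $\theta$ so that this is at most $1/(2R)$. The eigenvalues of $A$ are at least $1/R$, so $\norm{DA^{-1}D^{-1}}\le2R$. The $(f,e)$ entry of this matrix is $(\theta n)^{|e\setminus f|}A^{-1}(f,e)$.
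\end{proof}

\begin{claim}\label{clm:inverse}
There is $C_2\ge1$, not depending on $\eta$, such that w.v.h.p.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}},start=7]
\item\label{G:inverse} some symmetric $G\times G$ matrix $Q$ satisfies $\norm Q_1\le C_2$ and $\norm{Q(I+B/d)-I}\le\eta$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P=A^{-1}-I$, so that $P+T+PT=0$. By \eqref{eq:A} and Claim~\ref{clm:decay}, the entries $T(e,f)$ and $P(e,f)$ are $O(n^{-|e\setminus f|})$. Moreover, $P(e,e)=-\sum_{g\ne e}P(e,g)T(g,e)=O(1/n)$. So $P$ and $T$ are symmetric matrices with entries $O(1/n)$ and absolute row sums $O(1)$.

Put $Q=I+\widehat P$. Grouping the entries of row $e$ by $U=e\cap f$ and using \ref{G:star}, we get $\norm Q\le\norm Q_1\le C_2$ for some $C_2=C_2(F,R)$. By Claim~\ref{clm:adjacency} with $\zeta=\eta/(2C_2)$, it suffices to prove that w.v.h.p.\ the matrix
\[
\Psi\coloneqq Q(I+\widehat T)-I=\widehat P\,\widehat T-\widehat{PT}
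\]
has norm at most $\eta/2$. Let $\xi_g$ be the indicator of $g\in G$. Padded with zeros to an $H\times H$ matrix, $\Psi$ has entries
\[
\Psi(e,f)=p^{-2}\sum_{g\in H}\xi_e(\xi_g-p)\xi_f\,P(e,g)T(g,f).
\]

Fix $m$ and expand $\tr(\Psi\Psi^\top)^m$ as a sum over cyclic sequences $e_1,g_1,\dots,e_{2m},g_{2m}$ of edges of $H$. Each term is $p^{-4m}\prod_i\xi_{e_i}(\xi_{g_i}-p)$ times one entry of $P$ or $T$ for each consecutive pair. Its expectation vanishes unless every $g_i$ occurs at least twice in the sequence. In that case the sequence has $s\le3m$ distinct members, and $|\E\prod_i\xi_{e_i}(\xi_{g_i}-p)|\le(2p)^s$.

Fix one of the $O(1)$ patterns of equalities and sum over the members in order. There are at most $n^k$ choices for $e_1$. Each later new member contributes an absolute row sum, which is $O(1)$, and each of the $4m-s$ repetitions contributes a single entry, which is $O(1/n)$. The entry closing the cycle is $O(1)$. So the pattern contributes $O(n^k(np)^{s-4m})$, and
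\[
\E\norm\Psi^{2m}\le\E\tr(\Psi\Psi^\top)^m=O(n^k(np)^{-m})=O(n^{k-2cm}).
\]
Take $m$ large and apply Markov's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Stage 1: A criterion for fractional perfect matchings}

A \emph{fractional perfect matching} of a hypergraph is a nonnegative weighting of its hyperedges that gives total weight one to each vertex. The \emph{adjacency matrix} has zero diagonal, and its other entries count the hyperedges containing two given vertices.

\begin{lemma}\label{lem:criterion}
For all $q\ge2$ and $C\ge1$ there is $\delta=\delta(q,C)\in(0,1)$ with the following property. Let $\mathcal K$ be a $q$-uniform hypergraph with adjacency matrix $B$, and let $d>0$. Suppose that all degrees of $\mathcal K$ are $(1\pm\delta)d$, and that some symmetric matrix $Q$ satisfies
\[
\norm Q_1\le C\qquad\text{and}\qquad\norm{Q(I+B/d)-I}\le\delta.
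\]
Then $\mathcal K$ has a fractional perfect matching.
\end{lemma}

\begin{proof}
Put $\beta=1/(32qC^2)$. There is $t=t(q,C)\in(1,2]$ such that
\begin{equation}\label{eq:mazur}
\Bigl|\sum_{i=1}^q\sgn(u_i)|u_i|^{1/t}\Bigr|^t\le\Bigl|\sum_{i=1}^qu_i\Bigr|+\beta\sum_{i=1}^q|u_i|\qquad\text{for all }u\in\R^q.
\end{equation}
Indeed, by homogeneity we may assume $\norm u_1=1$. The left side is uniformly continuous in $(t,u)$ on the compact set $[1,2]\times\{\norm u_1=1\}$, and it equals $|\sum_iu_i|$ at $t=1$. Having fixed $t$, choose $\delta\le\beta$ so small that $(3qC)^{2/t-1}(2C\delta)^{2-2/t}\le1/2$.

Let $M=d^{-1}\sum_{K\in\mathcal K}\one_K\one_K^\top$. Then $\norm{M-(I+B/d)}\le\delta$ and $\norm M_1\le2q$. By \eqref{eq:RT}, both $\norm Q$ and $\norm Q_t$ are at most $C$. Hence $\norm{QM-I}\le2C\delta$ and $\norm{QM-I}_1\le3qC$, so \eqref{eq:RT} gives $\norm{QM-I}_t\le1/2$. Therefore every vector $z$ satisfies
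\[
\norm z_t\le2\norm{QMz}_t\le2C\norm{Mz}_t.
\]
All degrees are at most $2d$, so by H\"older's inequality
\[
\norm{Mz}_t^t=d^{-t}\sum_v\Bigl|\sum_{K\ni v}z(K)\Bigr|^t\le d^{-t}(2d)^{t-1}q\sum_K|z(K)|^t\le\frac{2q}d\sum_K|z(K)|^t.
\]
Combining the last two displays and using $(2C)^t\le4C^2$, we obtain
\begin{equation}\label{eq:lt}
\sum_K|z(K)|^t\ge4\beta d\norm z_t^t.
\end{equation}

Given a vector $y$, put $z_v=\sgn(y_v)|y_v|^{1/t}$, so that $\norm z_t^t=\norm y_1$. Summing \eqref{eq:mazur} over the hyperedges bounds the left side of \eqref{eq:lt} by $\sum_K|y(K)|+2\beta d\norm y_1$. Thus
\begin{equation}\label{eq:l1}
\sum_K|y(K)|\ge2\beta d\norm y_1\qquad\text{for all }y.
\end{equation}

If $\mathcal K$ has no fractional perfect matching, then Farkas' lemma provides $y$ with $y(K)\ge0$ for all $K$ and $\sum_vy_v<0$. For this $y$,
\[
\sum_K|y(K)|=\sum_v\deg(v)\,y_v\le d\sum_vy_v+\delta d\norm y_1<\beta d\norm y_1,
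\]
contradicting \eqref{eq:l1}.
\end{proof}

We now set $\eta=\delta(q,C_2)/2$. In the next two stages we fix $p\ge p_0$, assume that \ref{G:codeg}--\ref{G:inverse} hold and that $G=H_p$ has no uncovered edge, and show that $G$ has a fractional $F$-decomposition. If $p\ge p_1$, then by \ref{G:regular} and \ref{G:inverse} we can apply Lemma~\ref{lem:criterion} directly to the hypergraph of active copies in $G$. So assume that $p<p_1$, and recall that then $\Delta=O(1)$.

\subsection{Stage 2: Covering the bad edges}

We choose disjoint copies in $G$, active or not, that cover all bad edges. Each copy is chosen for a bad edge that it contains, and at most one is chosen for each bad edge. Let $Z$ be the union of the copies chosen so far. If an edge of $Z$ lies in a copy in $G$ together with $e$, then it belongs to a copy chosen for a bad edge near $e$. By \ref{G:sparse} there are at most $2hq$ such edges, so by \ref{G:codeg}, at all times,
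\begin{equation}\label{eq:loss}
\sum_{f\in Z\setminus\{e\}}|\{\text{copies in $G$ containing $e$ and $f$}\}|\le2hq\Delta=O(1)\qquad\text{for every }e\in G.
\end{equation}

First choose an arbitrary copy for each bad edge that is poor. This is possible because no edge is uncovered, and these copies are disjoint by \ref{G:poor}. Then go through the other bad edges $e$, skipping those already in $Z$. Such an edge is not poor and $H_{p_0}\subseteq G$, so it lies in more than $\sqrt{\log n}$ copies in $G$. By \eqref{eq:loss} one of them avoids $Z$, and we choose it.

Giving weight one to each chosen copy decomposes the final set $Z$.

\subsection{Stage 3: Decomposing the remainder}

Let $G'=G\setminus Z$, and let $\mathcal K$ be the hypergraph on $G'$ formed by the active copies in $G'$. No edge of $G'$ is bad, so by \eqref{eq:loss} all degrees of $\mathcal K$ are $(1\pm2\eta)d$.

Let $B'$ be the adjacency matrix of $\mathcal K$, and let $B''$ be $B'$ padded with zeros to a $G\times G$ matrix. Split the nonnegative symmetric matrix $B-B''$ into blocks according to $G=G'\cup Z$. By \eqref{eq:loss}, both diagonal blocks have row sums $O(1)$. The $G'\times Z$ block has row sums $O(1)$ by \eqref{eq:loss} and column sums $O(d)$ by \ref{G:max}. So \eqref{eq:RT} gives $\norm{B-B''}=O(\sqrt d)$, and the matrix $Q$ from \ref{G:inverse} satisfies
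\[
\norm{Q(I+B''/d)-I}\le\eta+O(d^{-1/2})\le2\eta.
\]
Let $Q'$ be the $G'\times G'$ submatrix of $Q$. It is symmetric, and $\norm{Q'}_1\le C_2$. Since $I+B''/d$ is block diagonal, $Q'(I+B'/d)-I$ is a submatrix of $Q(I+B''/d)-I$, and so it has norm at most $2\eta$. By Lemma~\ref{lem:criterion}, $\mathcal K$ has a fractional perfect matching. Together with the copies from Stage 2, this is a fractional $F$-decomposition of $G$.

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
W.h.p.\ any two arrival times differ by more than $n^{-3k}$. In that case every $H_p$ with $p\ge p_0$ equals $H_{p'}$ for some $p'\in[p_0,1]$ that is either $1$ or of the form $p_0+in^{-3k}$ with $i$ an integer. There are $O(n^{3k})$ such values. By a union bound, w.h.p.\ \ref{G:codeg}--\ref{G:sparse} and \ref{G:inverse} hold at all of them, and \ref{G:poor} holds as well. By Stages 1--3, w.h.p.\ every $H_p$ with $p\ge p_0$ and no uncovered edge has a fractional $F$-decomposition.

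By Claim~\ref{clm:uncovered}\ref{itm:early}, w.h.p.\ the $\tau$th edge arrives after time $p_0$. By Claim~\ref{clm:uncovered}\ref{itm:late}, w.h.p.\ each later edge lies in a copy when it arrives, so no $G_m$ with $m\ge\tau$ has an uncovered edge. This proves the first assertion. It follows that w.h.p., for all $p$, the graph $H_p$ has a fractional $F$-decomposition if and only if it has no uncovered edge. The second assertion now follows from Claim~\ref{clm:uncovered}\ref{itm:poisson}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hosts}]
We check that the hosts are $R$-good for a fixed $R$. For $H=K_n^{(k)}$, a constant weighting $\phi=\Theta(n^{k-r})$ is a fractional $F$-decomposition. By symmetry, $A(e,f)=\alpha_{|e\cap f|}$ for $e\ne f$, where $0\le\alpha_j=O(n^{j-k})$. The matrix $\sum_{|U|<k}\alpha_{|U|}\one_{H_U}\one_{H_U}^\top$ is positive semidefinite, and its $(e,f)$ entry exceeds that of $A-I$ by
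\[
\sum_{U\subsetneq e\cap f}\alpha_{|U|}=O(n^{-|e\setminus f|-1}).
\]
The difference thus has row sums $O(1/n)$, and all eigenvalues of $A$ are at least $1-O(1/n)$.

For \ref{itm:dense} we quote \cite[Theorem 1.4]{Tran}: for all $r>k\ge2$ and $\eps>0$ there are $R,\kappa>0$ such that, for large $n$, every $n$-vertex $k$-graph with minimum codegree at least $(\delta^*_{k,r}+\eps)n$ has a fractional $K_r^{(k)}$-decomposition with weights at most $Rn^{k-r}$ for which all eigenvalues of $A$ are at least $\kappa$.

Finally, for cliques in the complete host, $\lambda(p)=\binom nkp\exp\bigl(-\binom{n-k}{r-k}p^{q-1}\bigr)$. Let $p^*$ be the stated threshold and fix $\eps>0$. Then $\lambda(p)\to0$ if $p\ge(1+\eps)p^*$, while $\lambda(p)\to\infty$ if $p\le(1-\eps)p^*$ and $n^kp\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Apply Corollary~\ref{cor:hosts} with $F=K_3$ and $H=K_n$. For $p$ as in the statement, $\lambda(p)=\binom n2p\exp(-(n-2)p^2)\to\sqrt{3/8}\,e^{-x}$.
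\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Integral decompositions}
Yuster \cite{Yuster} conjectured that for $p\ge C\sqrt{\log n/n}$, w.h.p.\ edge-disjoint triangles cover all but at most $3n$ edges of $G(n,p)$. Theorem~\ref{thm:triangle} shows that linear programming poses no obstacle once $C>\sqrt{3/2}$, but our argument relies on convexity and does not produce such a packing. The best bound we know of is still $p\ge n^{-1/3+\eps}$, from \cite{DKP}.

\subsection{Future directions}
If $F$ is not admissible then the copies through an edge may come in large clusters, and \eqref{eq:overlap} can fail. It would be interesting to know for which $F$ the hitting time statement remains true.

Our decomposition is obtained by duality, so finding it requires solving a linear program. Mahabaduge and Simkin \cite{MS} proposed a simple iteration that spreads the error at each edge evenly over the cliques containing it. We do not know whether some variant of it converges to a nonnegative solution at the hitting time, once the bad edges have been covered as in Stage 2.

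\end{document}
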